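\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpl}{C_{\mathsf{PL}}}
\newcommand{\cls}{C_{\mathsf{LS}}}
\newcommand{\cp}{C_{\mathsf{P}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A short proof that the ballistic log-Sobolev constant\\ is the Polyak--\L{}ojasiewicz constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chewi and Stromme identified the limit of $t^{-1}\cls(\mu_t)$ as $t\to0^+$, where $\mu_t\propto\exp(-f/t)$, with the Polyak--\L{}ojasiewicz constant of $f$. We give a short proof of their theorem, under the same hypotheses, whose only outside ingredient is the Bakry--\'Emery criterion. The main step is a comparison principle that transfers a log-Sobolev inequality between two Gibbs measures whose potentials satisfy two pointwise inequalities. We apply it to an explicit strongly convex minorant of $f$. The proof needs no defective inequality, Poincar\'e inequality, Lyapunov function, or Laplace approximation.
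\end{abstract}

\section{Introduction}

Let $f\in C^2(\R^d)$ attain its minimum $f_\star$, and assume that $Z_t:=\int e^{-f/t}$ is finite for every $t>0$. This note concerns the Gibbs measures $\mu_t:=Z_t^{-1}e^{-f/t}$ at low temperature $t$.

The \emph{log-Sobolev constant} $\cls(\mu)$ of a probability measure $\mu$ on $\R^d$ is the least $C\in[0,\infty]$ for which
\begin{equation}\label{eq:lsi}
\Ent_\mu(h^2):=\int h^2\log\frac{h^2}{\int h^2\,\ud\mu}\,\ud\mu\le 2C\int\|\nabla h\|^2\,\ud\mu
\qquad\text{for all }h\in C_c^\infty(\R^d)\,.
\end{equation}
When $\nu=h^2\mu$ is a probability measure, this log-Sobolev inequality (LSI) reads $\mathsf{KL}(\nu\,\|\,\mu)\le\frac C2\,\mathsf{FI}(\nu\,\|\,\mu)$, where $\mathsf{KL}$ is the Kullback--Leibler divergence and $\mathsf{FI}$ the relative Fisher information. Its counterpart in optimization is the Polyak--\L{}ojasiewicz (PL) inequality~\cite{Loj63,Pol64},
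\begin{equation}\label{eq:pl}
f-f_\star\le\frac C2\,\|\nabla f\|^2\qquad\text{on }\R^d\,,
\end{equation}
whose best constant we denote by $\cpl(f)\in[0,\infty]$.

\paragraph*{Main result.}
We give a new proof of the main theorem of Chewi and Stromme.

\begin{theorem}[Ballistic limit {\cite[Thm.~1]{CS24}}]\label{thm:main}
Assume that $f$ has exactly one global minimizer and that $\Delta f\le L\,(1+\|\nabla f\|^2)$ for some $L>0$. Then
\[
\lim_{t\to0^+}\frac{\cls(\mu_t)}{t}=\cpl(f)\qquad\text{in }(0,\infty]\,.
\]
In particular, the ballistic log-Sobolev constant, meaning the limit on the left, exists as a real number if and only if $\cpl(f)<\infty$.
\end{theorem}

The difficult half is the upper bound on $\cls(\mu_t)$. We deduce it from the following statement, in which no limit is taken. For $K>0$ and $U\in C^2(\R^d)$, put
\[
\cS_KU:=U-\frac K2\,\|\nabla U\|^2+K\Delta U\,.
\]

\begin{theorem}[Comparison principle]\label{thm:comparison}
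Let $\mu\propto e^{-U}$ and $\gamma\propto e^{-V}$ be probability measures with $U,V\in C^2(\R^d)$. Suppose that $\cls(\gamma)\le K<\infty$ and that, for some $\delta\in[0,1)$,
\[
V\le U\qquad\text{and}\qquad \cS_KU\le\cS_KV+\delta\qquad\text{on }\R^d\,.
\]
Then $\cls(\mu)\le K/(1-\delta)$.
\end{theorem}

Section~\ref{sec:prelim} contains the background and the proof of Theorem~\ref{thm:comparison}. The two halves of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\paragraph*{Comparison with the original proof.}
The upper bound in~\cite{CS24} starts with a defective LSI, that is, an LSI with an additive error. It is obtained from the Gaussian LSI, a Laplace approximation of $Z_t$, and a splitting of space along a sphere of radius of order $\sqrt t$. The sphere depends on the test function and produces boundary terms. A Lyapunov function then gives a Poincar\'e inequality, and a tightening lemma removes the defect.

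Here the defect never arises. The usual way to move a test function $h$ from $\mu$ to $\gamma$ is to multiply it by $\lambda=e^{(V-U)/2}$. We multiply only its deviation from a constant, sending $h$ to $1+\lambda\,(h-1)$ after a suitable rescaling of $h$. All error terms then carry the factor $(h-1)^2$, and are absorbed by the entropy. What is left is a calculus exercise on $f$ that does not involve $t$.

Avoiding tightening has a second benefit. The sharp tightening lemma quoted in~\cite{CS24} is false as stated, as Appendix~\ref{app:tightening} shows, and the proof below does not depend on it. Our comments on~\cite{CS24} refer to the arXiv version of November 2024; we have not seen the journal version.

\paragraph*{Related work.}
Two ideas of~\cite{CS24} are kept: the proof of the lower bound, and the plan of matching the Hessian of $f$ at the minimizer while using~\eqref{eq:pl} away from it. Theorem~\ref{thm:main} has since been applied to mean-field particle systems~\cite{BBD25,Mon26}, where it is quoted; we know of no other proof. Low temperature functional inequalities under related hypotheses appear in~\cite{MS14,ChS24,GHS25}.

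The ingredients of Theorem~\ref{thm:comparison} are classical. Writing the entropy as the integral of a non-negative function is the device of Holley and Stroock~\cite{HS87}. Separating a constant from the test function goes back to Rothaus~\cite{Rot85}, and Lemma~\ref{lem:phi} is a pointwise relative of his lemma. Multiplication by $\lambda$ is the ground state transformation, which underlies many perturbation results for the LSI; see~\cite{Ros76,AS94,CL04,CG22,Gro25}. Those results give a defective inequality first, and a spectral gap is needed to make it tight. We have not found the direct statement of Theorem~\ref{thm:comparison} in the literature.

\paragraph*{Notation.}
Integrals with no measure displayed are Lebesgue integrals over $\R^d$. We write $\|\cdot\|$ for the Euclidean and operator norms, and set $0\log0=0$. We fix cutoffs $\chi_n:=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^d)$ takes values in $[0,1]$ and equals $1$ near the origin. Translating $f$ and subtracting a constant changes neither side of Theorem~\ref{thm:main}, so from now on $f(0)=f_\star=0$.

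\section{Preliminaries and the comparison principle}\label{sec:prelim}

\subsection{Background on the LSI and on PL functions}

All our measures have positive $C^2$ densities. By mollification and multiplication by $\chi_n$, inequality~\eqref{eq:lsi} extends to all bounded, locally Lipschitz $h$. The same approximation shows that testing against measures $\nu$ with smooth, compactly supported densities, as in~\cite{CS24}, gives the same constant.

We use one result without proof, the Bakry--\'Emery criterion~\cite{BE85}, \cite[Cor.~5.7.2]{BGL14}: \emph{if $V$ is smooth, $\nabla^2V\succeq K^{-1}I$ on $\R^d$ for some $K>0$, and $\gamma\propto e^{-V}$, then $\cls(\gamma)\le K$.}

We also need the well-known quadratic growth of PL functions~\cite{OV00,KNS16}. The proof below is the standard variational argument for error bounds; see~\cite{Iof00}.

\begin{lemma}[Quadratic growth]\label{lem:qg}
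Suppose that $0$ is the only minimizer of $f$ and that $\|\nabla f\|^2\ge2\alpha f$ for some $\alpha>0$. Then
\begin{equation}\label{eq:qg}
\|\nabla f(x)\|^2\ge2\alpha f(x)\ge\alpha^2\|x\|^2\quad\text{for all }x\in\R^d\,,\qquad\text{and}\qquad\nabla^2f(0)\succeq\alpha I\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $0<\kappa<\sqrt{\alpha/2}$. The coercive function $\sqrt f+\kappa\,\|\cdot-x\|$ has a minimizer $y$. If $y\ne0$, then $\sqrt f$ is differentiable at $y$ and minimality gives $\|\nabla\sqrt f(y)\|\le\kappa$, whereas the hypothesis gives $\|\nabla\sqrt f(y)\|\ge\sqrt{\alpha/2}$. So $y=0$, and comparing the values at $0$ and $x$ yields $\kappa\,\|x\|\le\sqrt{f(x)}$. Let $\kappa\uparrow\sqrt{\alpha/2}$. The Hessian bound follows by Taylor expansion at $0$.
\end{proof}

\subsection{Proof of the comparison principle}

For $s\ge0$, let $\Phi(s):=s^2\log s^2-s^2+1\ge0$. If $\pi$ is a probability measure and $h\ge0$ is bounded, then
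\begin{equation}\label{eq:ent}
\int\Phi(h)\,\ud\pi=\Ent_\pi(h^2)+\Phi\bigl(\|h\|_{L^2(\pi)}\bigr)\,.
\end{equation}
Thus $\Ent_\pi(h^2)\le\int\Phi(h)\,\ud\pi$, with equality when $\int h^2\,\ud\pi=1$.

\begin{lemma}[Two scalar inequalities]\label{lem:phi}
For $u\ge-1$ and $0<\lambda\le1$,
\[
u^2\le\Phi(1+u)\qquad\text{and}\qquad\lambda^2\,\Phi(1+u)\le\Phi(1+\lambda u)+\lambda^2u^2\log\lambda^{-2}\,.
\]
\end{lemma}

\begin{proof}
Since $\Phi(1)=\Phi'(1)=0$ and $\Phi''(s)=4\,(1+\log s)$, Taylor's formula gives
\[
\Phi(1+u)=4u^2\int_0^1(1-\tau)\,\bigl(1+\log(1+\tau u)\bigr)\,\ud\tau\,.
\]
For the first inequality, use $1+\tau u\ge1-\tau$ and $\int_0^1(1-\tau)\,(1+\log(1-\tau))\,\ud\tau=\frac14$. For the second, write the formula at $\lambda u$ and use $1+\tau\lambda u\ge\lambda\,(1+\tau u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Put $w:=U-V\ge0$ and $\lambda:=e^{-w/2}$, so that $0<\lambda\le1$ and $\lambda^2e^{-V}=e^{-U}$.

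\medskip\noindent\textbf{Step 1: Energy.}
We claim that every bounded Lipschitz function $u$ satisfies
\begin{equation}\label{eq:energy}
2K\int\|\nabla(\lambda u)\|^2\,e^{-V}+\int wu^2\,e^{-U}\le2K\int\|\nabla u\|^2\,e^{-U}+\delta\int u^2\,e^{-U}\,.
\end{equation}
If $u$ has compact support, expand the square and integrate the cross term by parts:
\begin{align*}
\int\|\nabla(\lambda u)\|^2\,e^{-V}
&=\int\Bigl\{\|\nabla u\|^2-\tfrac12\,\langle\nabla(u^2),\nabla w\rangle+\tfrac14\,u^2\,\|\nabla w\|^2\Bigr\}\,e^{-U}\\
&=\int\|\nabla u\|^2\,e^{-U}+\int\Bigl\{\tfrac12\,\Delta w+\tfrac14\,\|\nabla V\|^2-\tfrac14\,\|\nabla U\|^2\Bigr\}\,u^2\,e^{-U}\,.
\end{align*}
The left side of~\eqref{eq:energy} therefore equals $2K\int\|\nabla u\|^2\,e^{-U}+\int(\cS_KU-\cS_KV)\,u^2\,e^{-U}$, and the claim follows. For general $u$, apply~\eqref{eq:energy} to $\chi_nu$ and let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

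\medskip\noindent\textbf{Step 2: Normalization.}
It suffices to prove the LSI for bounded Lipschitz $h\ge0$ with $h\not\equiv0$, since we may replace $h$ by $|h|$. The quadratic polynomial
\[
c\longmapsto\int\bigl(c+\lambda\,(h-c)\bigr)^2\,\ud\gamma-c^2
\]
is positive at $0$, and its leading coefficient $\int(1-\lambda)^2\,\ud\gamma-1$ is negative. Hence it has a root $c>0$. The LSI is homogeneous, so we may divide $h$ by $c$. With $u:=h-1\ge-1$, we then have $\int(1+\lambda u)^2\,\ud\gamma=1$. By~\eqref{eq:ent} and the LSI for $\gamma$, applied to $1+\lambda u\ge0$,
\begin{equation}\label{eq:ref}
\int\Phi(1+\lambda u)\,e^{-V}\le2K\int\|\nabla(\lambda u)\|^2\,e^{-V}\,.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Multiply the second inequality of Lemma~\ref{lem:phi} by $e^{-V}$ and integrate. Then use~\eqref{eq:ref} and~\eqref{eq:energy}:
\[
\int\Phi(h)\,e^{-U}\le\int\Phi(1+\lambda u)\,e^{-V}+\int wu^2\,e^{-U}
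\le2K\int\|\nabla h\|^2\,e^{-U}+\delta\int u^2\,e^{-U}\,.
\]
Since $u^2\le\Phi(h)$ and $\Phi(h)$ is bounded, the last term can be absorbed on the left. Dividing by $\int e^{-U}$ and using~\eqref{eq:ent}, we obtain
\[
\Ent_\mu(h^2)\le\int\Phi(h)\,\ud\mu\le\frac{2K}{1-\delta}\int\|\nabla h\|^2\,\ud\mu\,.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

For completeness we include the argument of~\cite[Sec.~3]{CS24}, in condensed form.

\begin{theorem}[Lower bound]\label{thm:lower}
It holds that $\cpl(f)\le\liminf_{t\to0^+}t^{-1}\cls(\mu_t)$.
\end{theorem}

\begin{proof}
Let $C<\infty$ be such that $\cls(\mu_t)\le Ct$ along a sequence $t\to0^+$. Fix $v\in C_c^\infty(\R^d)$ with $\int v^2=1$. The LSI for $h=Z_t^{1/2}e^{f/(2t)}\,v$, multiplied by $t$, reads
\[
\int fv^2+t\int v^2\log v^2+t\log Z_t\le\frac C2\int\|v\,\nabla f+2t\,\nabla v\|^2\,.
\]
For each $\eta>0$ we have $Z_t\ge e^{-\eta/t}\operatorname{vol}\{f<\eta\}$, and this volume is positive. Hence $\liminf_{t\to0^+}t\log Z_t\ge0$, and in the limit $\int fv^2\le\frac C2\int\|\nabla f\|^2\,v^2$. As $v$ is arbitrary and $f,\nabla f$ are continuous, \eqref{eq:pl} holds with constant $C$.
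\end{proof}

\section{The upper bound}\label{sec:upper}

The following result, together with Theorem~\ref{thm:lower}, proves Theorem~\ref{thm:main}.

\begin{theorem}[Upper bound]\label{thm:upper}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\limsup_{t\to0^+}\frac{\cls(\mu_t)}t\le\cpl(f)\,.
\]
\end{theorem}

We may assume that $\cpl(f)$ is finite. It is positive because $f$ is not constant, and~\eqref{eq:qg} holds with $\alpha:=1/\cpl(f)$. Fix $0<\eps<\alpha/(d+2)$ and set
\[
\beta:=\alpha-\eps\,,\qquad\cD g:=\|\nabla g\|^2-2\beta g\,.
\]
Thus $\cD g$ is the slack in the PL inequality for $g$ with constant $1/\beta$. We compare $f$ with a strongly convex function that lies below it, has less slack, and has almost the same Hessian at the origin.

\begin{lemma}[Strongly convex minorant]\label{lem:minorant}
There are a smooth function $g$ and a constant $c>0$ such that $\nabla^2g(0)=\nabla^2f(0)-\eps I$ and, on all of $\R^d$,
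\[
\nabla^2g\succeq\beta I\,,\qquad g\le f\,,\qquad\cD f-\cD g\ge c\,\|\nabla f\|^2\,.
\]
\end{lemma}

We first deduce the theorem, and then construct $g$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The continuous function $\Delta f-\Delta g$ equals $d\eps$ at the origin, so it is at most $(d+1)\,\eps$ on some ball around the origin. Outside that ball, $\|\nabla f\|$ is bounded away from zero by~\eqref{eq:qg}. Since $\Delta g\ge0$ and $\Delta f\le L\,(1+\|\nabla f\|^2)$, there is therefore an $M>0$ such that
\[
\Delta f-\Delta g\le(d+1)\,\eps+M\,\|\nabla f\|^2\qquad\text{on }\R^d\,.
\]
Take $U=f/t$, $V=g/t$ and $K=t/\beta$. Then $V\le U$, and $\gamma\propto e^{-V}$ has $\cls(\gamma)\le K$ by the Bakry--\'Emery criterion. For $t\le c/(2M)$,
\[
\beta\,(\cS_KU-\cS_KV)=\Delta f-\Delta g-\frac{\cD f-\cD g}{2t}\le(d+1)\,\eps\,.
\]
Theorem~\ref{thm:comparison} applies with $\delta=(d+1)\,\eps/\beta<1$, and gives
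\[
\cls(\mu_t)\le\frac{t}{\alpha-(d+2)\,\eps}\qquad\text{for all }0<t\le\frac c{2M}\,.
\]
Divide by $t$, let $t\to0^+$, and then let $\eps\to0^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minorant}]
Let $A:=\nabla^2f(0)-\alpha I\succeq0$ and $q(x):=\langle x,Ax\rangle$. For a parameter $r>0$, define
\[
g(x):=\frac\beta2\,\|x\|^2+\psi(x)\,,\qquad\psi:=r\sqrt{r^2+q}-r^2\,.
\]
The function $\psi$ is smooth, and it is convex because $\sqrt{r^2+q(x)}$ is the norm of the vector $(r,A^{1/2}x)$. Also $\nabla^2\psi(0)=A$. This proves both assertions about $\nabla^2g$.

With $\theta:=r/\sqrt{r^2+q}$, we have $\nabla\psi=\theta Ax$ and $\langle x,\nabla\psi\rangle-\psi=\theta\psi$. Hence
\[
\cD g=2\beta\,\bigl(\langle x,\nabla\psi\rangle-\psi\bigr)+\|\nabla\psi\|^2=2\beta\theta\psi+\theta^2\,\|Ax\|^2\,.
\]
Using $\theta\le1$, $\theta\sqrt q\le r$ and $\|Ax\|^2\le\|A\|\,q$, we get two pairs of bounds, each valid on $\R^d$:
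\begin{alignat}{2}
\psi&\le q/2\,,&\qquad\cD g&\le\beta q+\|Ax\|^2\,,\label{eq:near}\\
\psi&\le r\sqrt q\,,&\qquad\cD g&\le(2\beta+\|A\|)\,r^2\,.\label{eq:far}
\end{alignat}

\medskip\noindent\textbf{Step 1: Near the minimizer.}
As $x\to0$, we have $f(x)=\frac\alpha2\,\|x\|^2+\frac12\,q(x)+o(\|x\|^2)$ and $\nabla f(x)=\alpha x+Ax+o(\|x\|)$. So~\eqref{eq:near} gives
\[
f-g\ge\frac\eps2\,\|x\|^2+o(\|x\|^2)\,,\qquad\cD f-\cD g\ge\alpha\eps\,\|x\|^2+2\eps q+o(\|x\|^2)\,,
\]
with remainders that do not depend on $r$. Since $q\ge0$ and $\|\nabla f\|^2=O(\|x\|^2)$, there are $\rho,c_0>0$, independent of $r$, such that $g\le f$ and $\cD f-\cD g\ge c_0\,\|\nabla f\|^2$ for $\|x\|\le\rho$.

\medskip\noindent\textbf{Step 2: Away from the minimizer.}
For $\|x\|\ge\rho$, the inequalities~\eqref{eq:qg} give
\[
f-\frac\beta2\,\|x\|^2\ge\frac{\eps\rho}2\,\|x\|\,,\qquad\cD f\ge\frac\eps\alpha\,\|\nabla f\|^2\ge\alpha\eps\rho^2\,.
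\]
Choose $r$ so small that $r\,\|A\|^{1/2}\le\eps\rho/2$ and $(2\beta+\|A\|)\,r^2\le\alpha\eps\rho^2/2$. By~\eqref{eq:far}, we then have $g\le f$ and $\cD g\le\frac12\,\cD f$ in this region. The lemma follows with $c:=\min\{c_0,\eps/(2\alpha)\}$.
\end{proof}

\appendix

\section{A counterexample to improved tightening}\label{app:tightening}

This appendix is not used above. Write $\cp(\mu)$ for the Poincar\'e constant of $\mu$, and recall that $\cp(\mu)\le\cls(\mu)$. The tightening lemma of~\cite[Sec.~2.1]{CS24}, quoted from~\cite[Prop.~5]{Wan24}, asserts that if $\cp(\mu)<\infty$ and
\begin{equation}\label{eq:defective}
\Ent_\mu(h^2)\le2C\int\|\nabla h\|^2\,\ud\mu+D\int h^2\,\ud\mu\qquad\text{for all }h\,,
\end{equation}
then $\cls(\mu)\le C+\frac D2\,\cp(\mu)$.

Consider $\mu=\frac12\,(\gamma_++\gamma_-)$ on $\R$, where $\gamma_\pm=\mathcal N(\pm1,1)$. Put $m_\pm=\int h^2\,\ud\gamma_\pm$ and $m=\frac12\,(m_++m_-)$. The Gaussian LSI and the bound $m_\pm\le2m$ give
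\[
\Ent_\mu(h^2)=\frac12\sum_\pm\Bigl\{\Ent_{\gamma_\pm}(h^2)+m_\pm\log\frac{m_\pm}m\Bigr\}\le2\int|h'|^2\,\ud\mu+m\log2\,.
\]
So~\eqref{eq:defective} holds with $C=1$ and $D=\log2$. The potential of $\mu$ has second derivative $\tanh^2x$, so it is a bounded perturbation of a strongly convex function, and $\cp(\mu)<\infty$ by~\cite{BE85,HS87}. Moreover $\cp(\mu)\ge2$, because $\mu$ has variance $2$. The assertion would now give
\[
\cp(\mu)\le\cls(\mu)\le1+\frac{\log2}2\,\cp(\mu)\le\frac{1+\log2}2\,\cp(\mu)<\cp(\mu)\,,
\]
a contradiction. The proof in~\cite{Wan24} applies the exponential decay of the semigroup in $L^2(\mu)$ to all functions, whereas it holds only for those of mean zero.

\begin{thebibliography}{BBD25}

\bibitem[AS94]{AS94}
S.~Aida and I.~Shigekawa. Logarithmic Sobolev inequalities and spectral gaps: perturbation theory. \emph{J. Funct. Anal.}, 126(2):448--475, 1994.

\bibitem[BBD25]{BBD25}
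R.~Bauerschmidt, T.~Bodineau, and B.~Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. arXiv:2503.24372, 2025.

\bibitem[BE85]{BE85}
D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123, pages 177--206. Springer, 1985.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[CG22]{CG22}
P.~Cattiaux and A.~Guillin. Functional inequalities for perturbed measures with applications to log-concave measures and to some Bayesian problems. \emph{Bernoulli}, 28(4), 2022. arXiv:2101.11257.

\bibitem[ChS24]{ChS24}
A.~Y. Chen and K.~Sridharan. Optimization, isoperimetric inequalities, and sampling via Lyapunov potentials. arXiv:2410.02979, 2024.

\bibitem[CL04]{CL04}
E.~Carlen and M.~Loss. Logarithmic Sobolev inequalities and spectral gaps. \emph{Contemp. Math.}, 353:53--60, 2004.

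\bibitem[CS24]{CS24}
S.~Chewi and A.~J. Stromme. The ballistic limit of the log-Sobolev constant equals the Polyak--\L{}ojasiewicz constant. arXiv:2411.11415, version of November 2024.

\bibitem[GHS25]{GHS25}
Y.~Gong, N.~He, and Z.~Shen. Poincar\'e inequality for local log-Polyak--\L{}ojasiewicz measures: non-asymptotic analysis in low-temperature regime. arXiv:2501.00429, 2025.

\bibitem[Gro25]{Gro25}
L.~Gross. Invariance of intrinsic hypercontractivity under perturbation of Schr\"odinger operators. arXiv:2412.20282, 2025.

\bibitem[HS87]{HS87}
R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem[Iof00]{Iof00}
A.~D. Ioffe. Metric regularity and subdifferential calculus. \emph{Russian Math. Surveys}, 55(3):501--558, 2000.

\bibitem[KNS16]{KNS16}
H.~Karimi, J.~Nutini, and M.~Schmidt. Linear convergence of gradient and proximal-gradient methods under the Polyak--\L{}ojasiewicz condition. In \emph{ECML PKDD}, 2016.

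\bibitem[\L{}oj63]{Loj63}
S.~\L{}ojasiewicz. Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels. In \emph{Les \'equations aux d\'eriv\'ees partielles}, pages 87--89. CNRS, 1963.

\bibitem[Mon26]{Mon26}
P.~Monmarch\'e. Equivalence between $N$-particle log-Sobolev inequalities and non-linear \L{}ojasiewicz inequalities for a class of mean field systems. arXiv:2609.06574, 2026.

\bibitem[MS14]{MS14}
G.~Menz and A.~Schlichting. Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape. \emph{Ann. Probab.}, 42(5):1809--1884, 2014.

\bibitem[OV00]{OV00}
F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.}, 173(2):361--400, 2000.

\bibitem[Pol64]{Pol64}
B.~T. Polyak. Gradient methods for solving equations and inequalities. \emph{USSR Comput. Math. Math. Phys.}, 4(6):17--32, 1964.

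\bibitem[Ros76]{Ros76}
J.~Rosen. Sobolev inequalities for weight spaces and supercontractivity. \emph{Trans. Amer. Math. Soc.}, 222:367--376, 1976.

\bibitem[Rot85]{Rot85}
O.~S. Rothaus. Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 64(2):296--313, 1985.

\bibitem[Wan24]{Wan24}
S.~Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. arXiv:2408.03283, version of August 2024.

\end{thebibliography}

\end{document}
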